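\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumitem,hyperref}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\op}{\operatorname{Op}_h}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathds{1}}
\newcommand{\hinf}{O(h^\infty)}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem*{ThmA}{Theorem A}
\newtheorem{thm}{Theorem}
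\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notations}

\title[A short proof of the spectral gap in dimension 2]{A short proof of the spectral gap for obstacle scattering in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vacossin's theorem that hyperbolic open quantum maps with a two-dimensional phase space have a spectral gap. This theorem yields a resonance-free strip outside strictly convex planar obstacles satisfying the no-eclipse condition. We conjugate the quantum map by a Lipschitz weight on phase space and apply the fractal uncertainty principle of Bourgain and Dyatlov to the linearized map at the scale $\sqrt h$. Semiclassical propagation is needed only for times independent of $h$, and the hyperbolic splitting only has to be continuous.
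\end{abstract}

\maketitle

\section{Introduction}

\para{Convex obstacles and spectral gap.}
Let $\mathcal O_1,\dots,\mathcal O_J\subset\R^2$ be bounded, open, strictly convex sets with smooth boundaries and disjoint closures. We impose Ikawa's \emph{no-eclipse condition}: none of the $\overline{\mathcal O_i}$ meets the convex hull of two others. The cut-off resolvent $\chi(-\Delta-\lambda^2)^{-1}\chi$ of the Dirichlet Laplacian outside the obstacles extends meromorphically from $\{\im\lambda>0\}$ across the positive real axis, and its poles are called \emph{resonances}. Our purpose is to give a new proof of the following result of Vacossin \cite{Vac24}.

\begin{ThmA}
For some $\gamma>0$ and $\lambda_0>0$, the half-strip $\{\re\lambda\ge\lambda_0,\ -\gamma\le\im\lambda\le0\}$ is free of resonances.
\end{ThmA}

Gaps of this kind were first obtained for sufficiently thin trapped sets, by Ikawa \cite{Ik88} for obstacles and by Nonnenmacher and Zworski \cite{NZ09} for semiclassical operators. On convex co-compact hyperbolic surfaces, the thinness condition was removed by Bourgain and Dyatlov \cite{BD18}, who proved the fractal uncertainty principle proposed by Dyatlov and Zahl \cite{DZ16}. Dyatlov, Jin and Nonnenmacher \cite{DJN22} showed how to apply this principle when the stable and unstable foliations are not smooth, and \cite{Vac24} adapts their method to open systems. Later resolvent estimates for obstacles \cite{Vac23a} and for negatively curved surfaces \cite{Tao24} are built on \cite{Vac24}.

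\para{Reduction to open quantum maps.}
By the work of Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ14}, Theorem A follows from a bound on the spectral radius of a Fourier integral operator $M$, of norm essentially $1$, which quantizes an open symplectic map $F$ with a hyperbolic trapped set $\cT$. This bound is the main theorem of \cite{Vac24}, and it is Theorem \ref{thm:main} below.

The proof in \cite{Vac24} follows the quantum evolution up to almost twice the local Ehrenfest time. It requires a $C^{1+\beta}$ extension of the unstable distribution, charts straightening the unstable leaves, a refined quantum partition with its symbol estimates, an almost orthogonal grouping of the pieces, and the long-time propagation of Lagrangian states. We use none of these. Besides textbook facts on Fourier integral operators and stable manifolds, our proof of Theorem \ref{thm:main} has one external ingredient, the fractal uncertainty principle, which \cite{Vac24} also quotes.

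\para{A model example.}
Take $F(x,\xi)=(2x,\xi/2)$, so that $\cT=\{0\}$, and consider the weight
\[
\omega(x,\xi)=\Big(\frac{\varepsilon+|\xi|}{\varepsilon+|x|}\Big)^t,\qquad\varepsilon=L\sqrt h .
\]
We have $\omega\circ F\le\omega$ everywhere, and $\omega\circ F\le(3/4)^t\omega$ outside the square $[-\varepsilon,\varepsilon]^2$. If $L$ is a large constant, $\omega$ is almost constant on each quantum cell. Hence a state loses weighted norm unless it sits in the square. To sit there both at time $0$ and at time $n$, it must start in a rectangle of area $4L^22^{-n}h$. The uncertainty principle forbids this when $2^n\gg L^2$, that is, after a time which does not depend on $h$.

\para{Sketch of proof.}
The general case follows the same pattern.
\begin{itemize}
\item We replace $|\xi|$ and $|x|$ by the distances to the unstable and stable laminations. The weight acts by multiplication on the FBI transform, so it need not be smooth. It damps everything outside a $C\varepsilon$-neighborhood of $\cT$.
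\item On balls of radius $O(\sqrt h)$ and for a fixed $n$, the operator $M^n$ is asymptotic to a dilation, and $\cT$ is asymptotically contained in a product of two porous sets. The fractal uncertainty principle then shows that a state cannot be close to $\cT$ both at time $0$ and at a time $n\approx C\log L$.
\item Thus $n+1$ steps reduce the weighted norm by a factor $1-ct$, up to errors of total size $O(nt/L)$. Since $n=O(\log L)$, the gain wins for large $L$.
\end{itemize}

Escape functions regularized at the scale $\sqrt h$ come from the work on fractal Weyl bounds \cite{Sj90,SZ07,NSZ14}. They are combined with $h$-independent times in \cite{NZ15}, for normally hyperbolic trapping, and with coherent states in \cite{Vac23b}, to count resonances. The use of a weighted Bargmann transform together with linearization near the scale $\sqrt h$ is in the spirit of Faure and Tsujii \cite{FT15}. What we add is the observation that the fractal uncertainty principle can be applied at this scale, with a small but fixed effective Planck constant, and that this already gives a gap.

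\para{Plan of the paper.}
Section \ref{sec:main} states the theorem on quantum maps and derives its applications. Section \ref{sec:prelim} contains the facts on coherent states and hyperbolic dynamics that we need. In Section \ref{sec:reduction} we reduce the theorem to an estimate in bounded time, which is proved in Section \ref{sec:fup}.

\section{Main theorem and applications}\label{sec:main}

\subsection{Hyperbolic open quantum maps}\label{ssec:maps}
The setting is that of \cite{NSZ14,Vac24}. Let $Y=\bigsqcup_{j=1}^JY_j$ be a disjoint union of open intervals, and let $F:\widetilde D\to\widetilde A$ be a smooth symplectomorphism between relatively compact open subsets of $T^*Y$. The \emph{trapped set} $\cT$ consists of the points at which $F^n$ is defined for every $n\in\Z$. We assume that
\begin{equation}\label{Hyp}\tag{Hyp}
\cT\text{ is compact and hyperbolic.}
\end{equation}
Thus over $\cT$ there is a continuous invariant splitting into lines $E_u\oplus E_s$ such that, for some $C,\lambda>0$ and all $n\geq 0$,
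\[
\|dF^n|_{E_s}\|\le Ce^{-\lambda n},\qquad\|dF^{-n}|_{E_u}\|\le Ce^{-\lambda n}.
\]

For $0\le\delta<1/2$, $S_\delta$ is the class of symbols satisfying $\partial^\beta a=O(h^{-\delta|\beta|})$ for all $\beta$, and $\op$ is the Weyl quantization. We write $I_\delta(F)$ for the semiclassical Fourier integral operators of order $0$ on $L^2(Y)$ which are associated with $F$, have amplitudes in $S_\delta$, and are microlocalized in a compact subset of the graph of $F$. Their local form is recalled in Section \ref{ssec:fio}. The spectral radius is denoted by $\rho_{spec}$.

\begin{thm}\label{thm:main}
Under \eqref{Hyp}, there is $\gamma>0$, depending only on $F$, with the following property. Let $0\le\delta<1/2$ and $0<\eta\le1$. Suppose that
\begin{itemize}
\item $T\in I_\delta(F)$ and $\|T\|\le1+o(1)$;
\item $\alpha\in S_\delta$ and $\|\alpha\|_\infty\ge h^{N_0}$ for some $N_0$;
\item $R$ is an operator on $L^2(Y)$ with $\|R\|=O(h^\eta\|\alpha\|_\infty)$.
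\end{itemize}
Then there is $h_0>0$ such that
\[
\rho_{spec}\big(T\op(\alpha)+R\big)\le e^{-\gamma\eta}\|\alpha\|_\infty,\qquad0<h\le h_0 .
\]
The number $h_0$ depends on $\alpha$ and $R$ only through $\delta$, $\eta$, $N_0$, the seminorms of $\alpha$ and the constant in the bound on $R$.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item The case $R=0$, $\eta=1$ is \cite[Theorem 1]{Vac24}, and the general case is \cite[Corollary 1]{Vac24}. Those statements also assume that $T$ is microlocally unitary near $\cT$ and that the topological pressure of $-\log\|dF|_{E_u}\|$ is negative. We need neither assumption.
\item A lower bound on $\|\alpha\|_\infty$ is implicit in \cite{Vac24}, where $\|\alpha\|_\infty+O(h^{1/2-\varepsilon})$ is treated as $(1+o(1))\|\alpha\|_\infty$. Ours only excludes symbols which are $\hinf$ along a sequence of values of $h$. For such symbols, $\|\alpha\|_\infty$ does not control $\|\op(\alpha)\|$.
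\end{itemize}
\end{rem}

\subsection{Applications of the theorem}\leavevmode

\para{Obstacles.}
We quote the reduction of \cite[Section 6, Theorem 5]{NSZ14}, in the form recalled in \cite[Section 2.2]{Vac24}. The billiard map, restricted to a neighborhood of its trapped set, is a map $F$ satisfying \eqref{Hyp}. Given $C>0$, for small $h$ the resonances of $-h^2\Delta-1$ in $\{|\zeta|<Ch\}$ are the zeros of $\det(I-\mathcal M(\zeta))$, where, uniformly in $\zeta$,
\begin{equation}\label{eq:monodromy}
\mathcal M(\zeta)=T\op\big(e^{i\zeta t_{ret}/h}\big)+O_{L^2\to L^2}(h^{1/2}).
\end{equation}
Here $T\in I_\delta(F)$ for all $\delta>0$, $\|T\|\le1+o(1)$, and $t_{ret}\in C_c^\infty(T^*Y;\R)$ is a return time.

\begin{proof}[Proof of Theorem A]
The symbols $e^{i\zeta t_{ret}/h}$ form a bounded subset of $S_0$, and their moduli are bounded below. Theorem \ref{thm:main} gives, for small $h$,
\[
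\rho_{spec}(\mathcal M(\zeta))\le\exp\big(-\gamma/2+\|t_{ret}\|_\infty|\im\zeta|/h\big),\qquad|\zeta|<Ch .
\]
So there is $\gamma'>0$ such that the determinant has no zero with $|\zeta|<Ch$ and $|\im\zeta|\le\gamma'h$. Given $\lambda$ with $\re\lambda$ large and $|\im\lambda|\le1$, put $h=1/\re\lambda$ and $\zeta=h^2\lambda^2-1$. Then $|\zeta|\le3h|\im\lambda|$, and $\lambda$ is not a resonance if $3|\im\lambda|<\min(C,\gamma')$.
\end{proof}

\para{Schr\"odinger operators.}
For potential scattering, a family of the form \eqref{eq:monodromy} is provided by \cite{NSZ11}, with $F$ a Poincar\'e map; see again \cite[Section 2.2]{Vac24}. The same computation gives the second application of \cite{Vac24}.

\begin{thm}
Let $V\in C_c^\infty(\R^2;\R)$ and $E>0$. Suppose that the trapped set of the Hamiltonian flow of $|\xi|^2+V(x)$ at energy $E$ is hyperbolic (in particular, without fixed points) and topologically one-dimensional. Then, given $C>0$, there is $\gamma'>0$ such that $-h^2\Delta+V-E$ has no resonance in $\{|\zeta|<Ch,\ \im\zeta\ge-\gamma'h\}$ for small $h$.
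\end{thm}

\section{Preliminaries}\label{sec:prelim}

\begin{nota}
The positive constants $C,c,C_0,C_1,C_2$ depend only on $F$; any other dependence is shown by a subscript. The threshold in ``for small $h$'' and the rate in $o(1)$ may depend on all the data and on all the parameters fixed so far. We write $X(s)$ for the closed $s$-neighborhood of a set $X$, and $\doteq$ for equality up to a scalar factor of modulus one. Finally, $\cF_hu(\xi)=(2\pi h)^{-1/2}\int e^{-ix\xi/h}u(x)\,dx$.
\end{nota}

\subsection{Fourier integral operators}\label{ssec:fio}
Only a bounded subinterval of each $Y_j$ is involved in $F$. We translate these subintervals so that their closures are disjoint in $\R$, and extend this identification to an isometric embedding of $L^2(Y)$ in $L^2(\R)$. Extending operators by zero changes neither norms nor spectral radii. From now on we work on $L^2(\R)$, and $F$ is an area-preserving diffeomorphism between bounded open subsets of $\R^2$.

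Consider the operators
\begin{equation}\label{eq:elementary}
Zu(x)=(2\pi h)^{-1/2}\int e^{i\psi(x,y)/h}a(x,y;h)u(y)\,dy ,
\end{equation}
where $\psi$ is real and smooth near a closed rectangle $\cR$ with sides parallel to the axes, $\partial_x\partial_y\psi\ne0$ on $\cR$, and $a\in S_\delta$ is supported in a fixed compact subset of the interior of $\cR$. We say that $Z$ quantizes a map if this map sends $(y,-\partial_y\psi)$ to $(x,\partial_x\psi)$ for all $(x,y)\in\cR$. Let $\vartheta(x,\xi)=(\xi,-x)$. An \emph{elementary operator} is either an operator $Z$ quantizing $F$, or a product $Z\cF_h$ with $Z$ quantizing $F\circ\vartheta^{-1}$.

The first row of $dF$ never vanishes, so locally $F$ or $F\circ\vartheta^{-1}$ has a generating function $\psi$. A microlocal partition of unity therefore writes each element of $I_\delta(F)$ as a finite sum of elementary operators, modulo $O_{L^2\to L^2}(\hinf)$. For this and for the usual calculus of these operators, see \cite[Chapters 10 and 11]{Zw12} and \cite[Section 3]{NSZ14}.

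We now normalize the operator of Theorem \ref{thm:main}. The interpolation inequalities $\|\alpha\|_{C^k}\le C_l\|\alpha\|_\infty^{1-k/l}\|\alpha\|_{C^l}^{k/l}$, with $l$ large, show that $\alpha/\|\alpha\|_\infty$ is bounded in $S_{\delta'}$ for every $\delta'>\delta$. By the sharp G\aa rding inequality, its quantization has norm at most $1+o(1)$. We increase $\delta$ slightly, divide $T\op(\alpha)+R$ by a suitable number $(1+o(1))\|\alpha\|_\infty$, and move the $\hinf$ terms into $R$. It then remains to bound $\rho_{spec}(M+R)$ when
\begin{equation}\label{eq:normal}
M\text{ is a finite sum of elementary operators},\qquad\|M\|\le1,\qquad\|R\|=O(h^\eta).
\end{equation}
We assume \eqref{eq:normal} in the rest of the paper. All estimates will be uniform when the amplitudes vary in a bounded subset of $S_\delta$.

\subsection{Coherent states}
For $\rho=(x_0,\xi_0)\in\R^2$, define the unitary operator
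\[
S_\rho f(x)=h^{-1/4}e^{i\xi_0(x-x_0)/h}f\Big(\frac{x-x_0}{\sqrt h}\Big),
\]
and let $\tau_\rho$ be the same operator for $h=1$. Then $S_{\rho+\sqrt h\sigma}\doteq S_\rho\tau_\sigma$. For $A\in SL_2(\R)$, let $\mu(A)$ be a metaplectic operator, that is, a unitary operator such that $\mu(A)\tau_\sigma\doteq\tau_{A\sigma}\mu(A)$ for all $\sigma$, and which preserves parity. We have $\mu(AA')\doteq\mu(A)\mu(A')$, and $\mu(A)$ is continuous on the Schwartz space $\sS$, uniformly for bounded $A$.

The next lemma is a version of the classical propagation of coherent states in bounded time \cite{CR12}.

\begin{lem}\label{lem:packet}
Fix $n\ge1$ and a compact subset $\cK$ of the domain of $F^n$. There are numbers $c_\rho=c_\rho(h)\in\C$, $|c_\rho|\le1$, such that
\[
S_{F^n\rho}^*M^nS_\rho f-c_\rho\,\mu(d_\rho F^n)f\longrightarrow0\quad\text{in }\sS\quad\text{as }h\to0,
\]
uniformly for $\rho\in\cK$ and for $f$ in a bounded subset of $\sS$.
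\end{lem}

\begin{proof}
By composition it is enough to treat $n=1$. It is also enough to find bounded numbers $c_\rho$, since $\|M\|\le1$ then forces $|c_\rho|\le1+o(1)$. We may thus consider each elementary operator separately. As $\cF_hS_\rho\doteq S_{\vartheta\rho}\mu(\vartheta)$, we only have to deal with an operator $Z$ as in \eqref{eq:elementary} quantizing $F$.

If $\rho$ is not of the form $(y_0,-\partial_y\psi(x_0,y_0))$ with $(x_0,y_0)\in\cR$, its distance to the set $\{(y,-\partial_y\psi):(x,y)\in\supp a\}$ is bounded below. Then $ZS_\rho f=\hinf$ in $\sS$, by the decay of $f$ and non-stationary phase, and we take $c_\rho=0$.

Otherwise, a change of variables gives
\[
S_{F\rho}^*ZS_\rho f(x)=\frac{e^{i\psi(x_0,y_0)/h}}{\sqrt{2\pi}}\int e^{i\psi_h(x,y)}a_h(x,y)f(y)\,dy ,
\]
where $a_h(x,y)=a(x_0+\sqrt hx,y_0+\sqrt hy)$ and $\psi_h$ is the function $h^{-1}\psi(x_0+\sqrt hx,y_0+\sqrt hy)$ minus its affine part at the origin. On the rescaled rectangle, all derivatives of $a_h$ and all derivatives of order at least $2$ of $\psi_h$ are uniformly bounded. Moreover,
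\[
|d\psi_h|\le C_\psi(|x|+|y|),\qquad|\partial_y\psi_h|\ge c_\psi|x|-C_\psi|y| .
\]
We integrate by parts in $y$ where $|y|$ is smaller than a small multiple of $|x|$, and use the decay of $f$ elsewhere. This shows that the integral is bounded in $\sS$.

Let $\psi_0$ be the quadratic part of $\psi$ at $(x_0,y_0)$. Since $\delta<1/2$, both $\psi_h-\psi_0$ and $a_h-a(x_0,y_0)$ tend to $0$ locally uniformly. Hence the difference between our integral and $a(x_0,y_0)\int e^{i\psi_0}f\,dy$ tends to $0$ locally uniformly. Being bounded in $\sS$, it tends to $0$ in $\sS$. Finally, $\psi_0$ generates the linear map $d_\rho F$, so the operator with kernel $e^{i\psi_0}$ is a bounded multiple of $\mu(d_\rho F)$.
\end{proof}

Let $g(x)=\pi^{-1/4}e^{-x^2/2}$. The FBI transform
\[
\cB u(\rho)=(2\pi h)^{-1/2}\langle u,S_\rho g\rangle
\]
is an isometry from $L^2(\R)$ into $L^2(\R^2)$. Put $\bM=\cB M\cB^*$. Then $\|\bM\|\le1$, and $\bM^n=\cB M^n\cB^*$ has the kernel $k_n(\rho',\rho)=(2\pi h)^{-1}\langle M^nS_\rho g,S_{\rho'}g\rangle$.

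\begin{lem}\label{lem:schur}
Let $n$ and $\cK$ be as in Lemma \ref{lem:packet}. There is $C_{n,\cK}$, independent of $M$, such that for small $h$ and any measurable function $\theta$ satisfying
\[
|\theta(\rho',\rho)|\le h^{-1/2}|\rho'-F^n\rho|\,\one_\cK(\rho),
\]
the operator with kernel $\theta k_n$ has norm at most $C_{n,\cK}$ on $L^2(\R^2)$.
\end{lem}

\begin{proof}
Let $\rho\in\cK$ and $\sigma=(\rho'-F^n\rho)/\sqrt h$. By Lemma \ref{lem:packet}, for small $h$,
\[
2\pi h\,|k_n(\rho',\rho)|=\big|\big\langle c_\rho\,\mu(d_\rho F^n)g+o_\sS(1),\tau_\sigma g\big\rangle\big|\le C_{n,\cK}(1+|\sigma|)^{-4}.
\]
So $|\theta k_n|\le C_{n,\cK}h^{-1}(1+|\sigma|)^{-3}$. Since $F^n$ is injective and preserves area, the integrals of this bound in $\rho$ and in $\rho'$ are bounded, and Schur's test applies.
\end{proof}

\subsection{Hyperbolic dynamics}\label{ssec:dyn}
For $z\in\cT$, choose $A_z\in SL_2(\R)$ whose first column is a unit vector of $E_u(z)$ and whose second column lies in $E_s(z)$. These matrices are uniformly bounded. They define affine coordinates
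\[
(x_z(\rho),y_z(\rho))=A_z^{-1}(\rho-z).
\]
Let $W_u^r(z)$ and $W_s^r(z)$ be the closed arcs of length $2r$, centered at $z$, of the unstable and stable manifolds of $z$. We use the following standard facts, valid for $r\le r_0$ with $r_0$ small, and their analogues with $u,F,x_z$ replaced by $s,F^{-1},y_z$ (see \cite[Chapter 6]{KH95}).
\begin{enumerate}[label=(D\arabic*)]
\item The arc $W_u^r(z)$ depends continuously on $z$, is tangent to $E_u(z)$ at $z$, and has uniformly bounded curvature. In particular it is a graph over the $x_z$-axis with slope at most $1$.
\item For $n\ge0$, $F^{-n}$ maps $W_u^r(z)$ into the unstable manifold of $F^{-n}z$. At every point of the arc, it multiplies arclength by a factor comparable to $\|d_zF^{-n}|_{E_u}\|$, uniformly in $n$ and $z$.
\item There is $r_1>0$ such that, if $z,w\in\cT$ and $|z-w|\le r_1$, the arcs $W_u^{r_0}(z)$ and $W_s^{r_0}(w)$ meet at a single point $q$. They are uniformly transverse:
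\[
|p-q|+|p'-q|\le C|p-p'|\qquad\text{for }p\in W_u^{r_0}(z),\ p'\in W_s^{r_0}(w).
\]
\end{enumerate}
The comparison in (D2) is the usual bounded distortion estimate: the logarithm of the one-step factor is Lipschitz along the arcs, whose lengths decrease geometrically. In (D3) all iterates of $q$ are defined, so $q\in\cT$.

We fix $r\le\frac12\min(r_0,r_1)$ with $r\sup_z\|A_z^{-1}\|\le1/3$, and drop the superscript $r$.

\begin{lem}\label{lem:contract}
There are $m\ge1$ and $r_2>0$ such that, for $z\in\cT$ and $|\rho-z|\le r_2$,
\[
d\big(F^m\rho,W_u(F^mz)\big)\le\tfrac12d\big(\rho,W_u(z)\big),\qquad
d\big(F^{-m}\rho,W_s(F^{-m}z)\big)\le\tfrac12d\big(\rho,W_s(z)\big).
\]
\end{lem}

\begin{proof}
Let $p\in W_u(z)$ satisfy $x_z(p)=x_z(\rho)$. Then $\rho-p\in E_s(z)$, and $|\rho-p|\le Cd(\rho,W_u(z))$ by (D1). If $r_2$ is small in terms of $m$, we have $F^mp\in W_u(F^mz)$, and the mean value inequality gives
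\[
|F^m\rho-F^mp|\le(Ce^{-\lambda m}+C_mr_2)\,|\rho-p| .
\]
Choose $m$ large and then $r_2$ small. The second inequality is symmetric.
\end{proof}

The integer $m$ is now fixed. We define two $1$-Lipschitz functions on $\R^2$ by
\[
d_\star(\rho)=\min\Big(1,\ \min_{z\in\cT}d\big(\rho,W_\star(z)\big)\Big),\qquad\star\in\{u,s\}.
\]

\begin{lem}\label{lem:dist}
There are $C_1\ge1$ and a compact neighborhood $\cV$ of $\cT$, contained in the domain of $F^m$, on which
\[
d_u\circ F^m\le\tfrac12d_u,\qquad d_s\circ F^m\ge2d_s,\qquad d(\cdot,\cT)\le C_1\max(d_u,d_s).
\]
\end{lem}

\begin{proof}
Let $\rho$ be close to $\cT$, let $z\in\cT$ be a nearest point, and put $s=|\rho-z|$. Choose $w\in\cT$ and $p\in W_u(w)$ with $|\rho-p|=d_u(\rho)\le s$. Then $|p-z|\le2s$ and $|w-z|\le r+2s\le r_1$. By (D3), $W_u^{r_0}(w)$ meets $W_s^{r_0}(z)$ at a point $z_u\in\cT$ with $|p-z_u|\le Cs$. For small $s$ this implies $p\in W_u(z_u)$, so that
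\[
d_u(\rho)=d\big(\rho,W_u(z_u)\big),\qquad|\rho-z_u|\le Cs .
\]
Lemma \ref{lem:contract} at $z_u$ gives the first inequality. The second is the first one for $F^{-1}$, at the point $F^m\rho$.

In the same way, $d_s(\rho)=|\rho-p'|$ with $p'\in W_s(z_s)$, $z_s\in\cT$ and $|\rho-z_s|\le Cs$. Applying (D3) to $z_u$ and $z_s$, we find $q\in\cT$ with $|p-q|\le C|p-p'|\le C(d_u(\rho)+d_s(\rho))$. This gives the third inequality.
\end{proof}

\section{Reduction to an estimate in bounded time}\label{sec:reduction}

In this section we deduce Theorem \ref{thm:main} from the following proposition, whose proof is postponed to Section \ref{sec:fup}.

\begin{prop}\label{prop:key}
There is $C_0$ such that, for any fixed $L\ge2$ and $n\ge C_0\log L$, and for small $h$,
\[
\big\|\one_{\cT(L\sqrt h)}\,\bM^n\,\one_{\cT(L\sqrt h)}\big\|\le\frac12 .
\]
\end{prop}

\subsection{Parameters and weight}
Let $L$ be a large constant, to be chosen in terms of $F$ alone, and set
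\[
\varepsilon=L\sqrt h,\qquad\cN=\cT(C_1\varepsilon),\qquad n=\lceil C_0\log(C_1L)\rceil\ge2,\qquad t=n^{-2}.
\]
Write $G=\bM^m$. Then $\|G\|\le1$, and Proposition \ref{prop:key} gives, for small $h$,
\begin{equation}\label{eq:half}
\|\one_\cN G^n\one_\cN\|\le\tfrac12 .
\end{equation}
Fix $\chi\in C_c^\infty(\R^2;[0,1])$, supported in $\cV$ and equal to $1$ near $\cT$. We define the weight and its damping factor by
\[
\omega=\Big(\frac{\varepsilon+d_u}{\varepsilon+d_s}\Big)^t,\qquad b=\chi\,\frac{\omega\circ F^m}{\omega}.
\]
By Lemma \ref{lem:dist}, $0\le b\le1$. At a point of $\cV\setminus\cN$ we have $d_u\ge\varepsilon$ or $d_s\ge\varepsilon$, hence $b\le(3/4)^t$. Since $1-(9/16)^t\ge7t/16$, we obtain
\begin{equation}\label{eq:damping}
1-b^2\ge t/4\qquad\text{on }\R^2\setminus\cN .
\end{equation}

\begin{lem}\label{lem:conj}
For small $h$, the operator $P=\omega\,G\chi\,\omega^{-1}$ satisfies $\|P-Gb\|\le C_2t/L$.
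\end{lem}

\begin{proof}
The functions $d_u,d_s$ are $1$-Lipschitz and $2t\le1$. Hence, for all $\rho',\rho''$,
\[
\frac{\omega(\rho')}{\omega(\rho'')}\le\Big(1+\frac{|\rho'-\rho''|}\varepsilon\Big)^{2t}\le1+\frac{2t\,|\rho'-\rho''|}{\varepsilon}.
\]
Exchanging the two points, we get $|\omega(\rho')/\omega(\rho'')-1|\le2t|\rho'-\rho''|/\varepsilon$. The kernel of $P-Gb$ is
\[
k_m(\rho',\rho)\,b(\rho)\Big(\frac{\omega(\rho')}{\omega(F^m\rho)}-1\Big),
\]
so Lemma \ref{lem:schur} gives the result with $C_2=2C_{m,\cV}$.
\end{proof}

\subsection{Contraction of the weighted norm}

\begin{lem}\label{lem:gain}
For small $h$, $\|(Gb)^{n+1}\|\le1-t/288$.
\end{lem}

\begin{proof}
Let $\|v_0\|=1$, $v_j=(Gb)^jv_0$, and define $\kappa\in[0,1]$ by $\kappa^2=1-\|v_{n+1}\|^2$. Since $\|v_{j+1}\|\le\|bv_j\|$,
\[
\sum_{j=0}^n\big\langle(1-b^2)v_j,v_j\big\rangle\le\kappa^2 .
\]
From $(1-b)^2\le1-b^2$ and \eqref{eq:damping}, we deduce that for $0\le j\le n$,
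\[
\|(1-b)v_j\|\le\kappa,\qquad\|(1-\one_\cN)v_j\|\le2\kappa/\sqrt t=2n\kappa .
\]
The first bound shows that $v_n-G^nv_0=\sum_{j<n}G^{n-j}(b-1)v_j$ has norm at most $n\kappa$. Using \eqref{eq:half}, we find
\begin{align*}
1-\kappa\le\|v_n\|&\le\|(1-\one_\cN)v_n\|+\|v_n-G^nv_0\|+\|\one_\cN G^n\one_\cN v_0\|+\|(1-\one_\cN)v_0\|\\
&\le\tfrac12+5n\kappa .
\end{align*}
Hence $\kappa\ge1/(12n)$ and $\|v_{n+1}\|^2\le1-t/144$.
\end{proof}

Lemmas \ref{lem:conj} and \ref{lem:gain} give
\[
\|P^{n+1}\|\le1-\frac t{288}+\Big(1+\frac{C_2t}L\Big)^{n+1}-1 .
\]
Since $n=O(\log L)$, we can fix $L$ so large that $2(n+1)C_2/L\le1/600$. Then $\|P^{n+1}\|\le1-t/600$ and $\|P\|\le2$. Therefore $\|P^N\|\le Ce^{-\gamma_0N}$ for all $N$, where $\gamma_0>0$ depends only on $F$.

Let $\Theta=\cB^*\chi\cB$, so that $\|\Theta\|\le1$. We have $(M^m\Theta)^N=\cB^*\omega^{-1}P^N\omega\,\cB$, and $\sup\omega/\inf\omega\le(1+1/\varepsilon)^{2t}\le h^{-1}$. Thus, for small $h$,
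\begin{equation}\label{eq:power}
\|(M^m\Theta)^N\|\le Ch^{-1}e^{-\gamma_0N}\qquad\text{for all }N\ge1 .
\end{equation}
(If $\cT$ is empty, we take $\chi=0$ and \eqref{eq:power} is trivial.)

\subsection{End of the proof of Theorem \ref{thm:main}}
It remains to remove the cut-off and to add $R$. The wavefront set of $M$ lies in the graph of $F$ over a compact set $\cK\subset\widetilde D$. The compact sets
\[
\cK_k=\{\rho:\ F^j\rho\text{ is defined and lies in }\cK\text{ for }-k\le j<k\}
\]
decrease to a subset of $\cT$. So we can fix $k$ such that $\chi=1$ near $\cK_k$. The Weyl symbol of $\Theta$ is the convolution of $\chi$ with a Gaussian of width $\sqrt h$ and mass $1$. Hence $I-\Theta$ is a pseudodifferential operator with symbol in $S_0$ whose wavefront set avoids $\cK_k$.

Put $H=M^m$ and write
\[
H^{N+2k}-H^k(H\Theta)^NH^k=\sum_{j=0}^{N-1}H^k(H\Theta)^jH\,(I-\Theta)\,H^{N-1-j+k}.
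\]
In each term, consider $I-\Theta$ together with the $k$ factors $H$ on its right and the $k$ factors $H$ or $H\Theta$ on its left. This product has empty wavefront set, so it is $\hinf$. There are at most $2^k$ such products, and the remaining factors have norm at most $1$. By \eqref{eq:power}, uniformly in $N$,
\[
\|M^{m(N+2k)}\|\le Ch^{-1}e^{-\gamma_0N}+N\,\hinf .
\]
Take $N=\lceil2|\log h|/\gamma_0\rceil$ and $N'=m(N+2k)$. Then $\|M^{N'}\|=O(h)$, and
\[
\|(M+R)^{N'}\|\le\|M^{N'}\|+(1+\|R\|)^{N'}-1=O(h^\eta|\log h|).
\]
Taking the $N'$-th root, we get $\rho_{spec}(M+R)\le\exp\big(-\eta\gamma_0/(2m)+o(1)\big)$. Theorem \ref{thm:main} follows, with $\gamma=\gamma_0/(3m)$. \qed

\section{Application of the fractal uncertainty principle}\label{sec:fup}

\subsection{Porous sets}\label{ssec:porous}
A set $X\subset\R$ is \emph{$\nu$-porous on scales $s_0$ to $s_1$} if each interval $I$ with $s_0\le|I|\le s_1$ and $|I|>0$ contains an interval of length $\nu|I|$ disjoint from $X$. If $X$ is $\nu$-porous on scales $0$ to $s_1$, then $X(s)$ is $\nu/3$-porous on scales $4s/\nu$ to $s_1$, as one sees by keeping the middle third of each gap.

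We use the theorem of Bourgain and Dyatlov \cite{BD18} in the form given in \cite[Section 2.4]{DJN22}, where the sets may be unbounded.

\begin{prop}[Fractal uncertainty principle]\label{prop:fup}
For each $\nu\in(0,1)$ there are $C_\nu,\beta>0$ such that
\[
\|\one_X\cF_\hbar\one_{X'}\|_{L^2(\R)\to L^2(\R)}\le C_\nu\hbar^\beta
\]
whenever $0<\hbar\le1$ and $X,X'\subset\R$ are $\nu$-porous on scales $\hbar$ to $1$.
\end{prop}

Below, $\hbar$ will stay bounded away from $0$ as $h\to0$.

\subsection{Porosity of the trapped set}
The first lemma expresses the classical fact that an area-preserving map of the plane has no attractor.

\begin{lem}\label{lem:noarc}
No arc $W_u(z)$ or $W_s(z)$ is contained in $\cT$.
\end{lem}

\begin{proof}
Suppose that $W_u(w)\subset\cT$, and consider the compact invariant set
\[
\Lambda=\{z\in\cT:\ W_u(F^jz)\subset\cT\text{ for all }j\in\Z\}.
\]
For large $i$, (D2) gives $F^{-i}W_u(F^iw)\subset W_u(w)$, so $W_u(F^iw)\subset\cT$. By continuity, $\Lambda$ contains the limit points of the forward orbit of $w$, and is not empty.

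Let $z\in\Lambda$, $z'\in W_u(z)$ and $j\in\Z$. For large $i$, (D2) gives $F^{-i}W_u(F^jz')\subset W_u(F^{j-i}z)\subset\cT$. Hence $z'\in\Lambda$, and $\Lambda$ contains the arc $W_u(z)$ of each of its points.

Lemma \ref{lem:contract} now gives $F^m(\Lambda(r_2))\subset\Lambda(r_2/2)$. But $F^m$ preserves area, and $\Lambda(r_2)\setminus\Lambda(r_2/2)$ has nonempty interior. This is a contradiction. Stable arcs are treated with $F^{-1}$.
\end{proof}

For $z\in\cT$, let
\[
X_z^u=x_z\big(\cT\cap W_u(z)\big),\qquad X_z^s=y_z\big(\cT\cap W_s(z)\big).
\]

\begin{lem}\label{lem:porous}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is $\nu>0$ such that all the sets $X_z^u$, $X_z^s$ are $\nu$-porous on scales $0$ to $1$.
\item Uniformly for $z,w\in\cT$, as $|w-z|\to0$,
\[
d\big(x_z(w),X_z^u\big)+d\big(y_z(w),X_z^s\big)=o(|w-z|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we only consider $X_z^u$.

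(i) As in \cite[Section 2.5]{DJN22}, we pull back a gap of fixed size. The function $w\mapsto\max_{W_u(w)}d(\cdot,\cT)$ is continuous on $\cT$, and positive by Lemma \ref{lem:noarc}. So each $W_u(w)$ contains an arc of length $c$ disjoint from $\cT$.

Let $I$ be an interval with $0<|I|\le1$. If its middle third avoids $X_z^u$, we are done. Otherwise the middle third contains $x_z(w)$ for some $w\in\cT\cap W_u(z)$. The arcs $\Gamma_j=F^{-j}W_u(F^jw)$ contain $w$. By (D2), their lengths satisfy $|\Gamma_0|=2r$, $|\Gamma_{j+1}|\ge c|\Gamma_j|$ and $|\Gamma_j|\to0$. Choose $j$ with $c|I|\le|\Gamma_j|\le r|I|$. Then $\Gamma_j\subset W_u^{2r}(z)$, and $x_z(\Gamma_j)\subset I$ by our choice of $r$.

By (D2) and the invariance of $\cT$, the gap in $W_u(F^jw)$ pulls back to a subarc of $\Gamma_j$ which avoids $\cT$ and has length at least $c|I|$. Since $W_u^{2r}(z)$ is a graph of slope at most $1$, the projection of this subarc is an interval of length at least $\nu|I|$ in $I\setminus X_z^u$.

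(ii) Let $q\in\cT$ be given by (D3). Then $|q-z|+|q-w|\le C|w-z|$, so $q\in W_u(z)$ and $x_z(q)\in X_z^u$ when $|w-z|$ is small. The vector $w-q$ is a short chord of $W_s(w)$. By (D1) and the continuity of $E_s$, its angle with $E_s(z)$ is $o(1)$. Hence $x_z(w)-x_z(q)=o(|w-z|)$.
\end{proof}

\begin{rem}
In the January 2022 preprint of \cite{Vac24}, porosity is derived from a bound on the upper box dimension. Such a bound is not sufficient in general: $\{1/k:k\ge1\}$ has box dimension $1/2$ and is not porous. The argument above does not use dimensions.
\end{rem}

\subsection{Proof of Proposition \ref{prop:key}}
Fix $L\ge2$ and $n\ge C_0\log L$, where $C_0$ is chosen at the end of the proof. In this subsection, $\cN=\cT(L\sqrt h)$.

\medskip\emph{Step 1: localization.}
Tile the plane by half-open squares of side $K\sqrt h$, and keep the squares $Q$ which meet $\cN$. Let $Q^*$ be the concentric square with triple side. For small $h$, these squares lie in a fixed compact neighborhood of $\cT$ on which $F^n$ is defined. Set
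\[
E_Q=\cN\cap Q,\qquad E_Q'=\cN\cap F^n(Q^*).
\]
If $\rho\in Q$ and $\rho'\notin F^n(Q^*)$, then $|\rho'-F^n\rho|\ge c_nK\sqrt h$. Lemma \ref{lem:schur} therefore gives
\[
\Big\|\one_\cN\bM^n\one_\cN-\sum_Q\one_{E_Q'}\bM^n\one_{E_Q}\Big\|\le\frac{C_n}K\le\frac1{10},
\]
where we have fixed $K=K(n)$ large. The sets $E_Q$ are disjoint, and each point lies in at most $9$ of the sets $E_Q'$. So the norm of the sum is at most $3$ times the largest norm of its terms, and it is enough to prove that, uniformly in $Q$,
\begin{equation}\label{eq:local}
\|\one_{E_Q'}\bM^n\one_{E_Q}\|\le\tfrac1{10}+o(1).
\end{equation}

\medskip\emph{Step 2: linearization.}
Choose $z\in\cT$ within distance $L\sqrt h$ of $Q$, and put $z'=F^nz$. The rescaled sets
\[
E=h^{-1/2}A_z^{-1}(E_Q-z),\qquad E'=h^{-1/2}A_{z'}^{-1}(E_Q'-z')
\]
are bounded independently of $h$ and $Q$. By invariance of the splitting,
\[
A_{z'}^{-1}\,d_zF^n\,A_z=\begin{pmatrix}\mathcal J&0\\0&\mathcal J^{-1}\end{pmatrix},\qquad ce^{\lambda n}\le|\mathcal J|\le C_n .
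\]
A metaplectic operator for this matrix is the dilation $\mathcal Du(x)=|\mathcal J|^{-1/2}u(x/\mathcal J)$.

For $f\in\sS$ with $\|f\|_{L^2}=1$, let $V_fu(\sigma)=(2\pi)^{-1/2}\langle u,\tau_\sigma f\rangle$. This is an isometry from $L^2(\R)$ into $L^2(\R^2)$. We take $f=\mu(A_z)^{-1}g$ and $f'=\mu(A_{z'})^{-1}g$. Since
\[
S_{z+\sqrt hA_z\sigma}\,g\doteq S_z\,\mu(A_z)\,\tau_\sigma f ,
\]
the operator $\one_{E_Q}\cB$ equals $\one_EV_f\mu(A_z)^*S_z^*$ up to a unitary factor on the left (a change of variables and a phase). The same holds at $z'$. Hence
\[
\|\one_{E_Q'}\bM^n\one_{E_Q}\|=\big\|\one_{E'}V_{f'}\,\mu(A_{z'})^*\,\big(S_{z'}^*M^nS_z\big)\,\mu(A_z)\,V_f^*\one_E\big\| .
\]
As $E$ is bounded, $\mu(A_z)V_f^*\one_E$ sends the unit ball of $L^2(\R^2)$ into a fixed bounded subset of $\sS$. Lemma \ref{lem:packet} then yields
\begin{equation}\label{eq:linear}
\|\one_{E_Q'}\bM^n\one_{E_Q}\|\le\|\one_{E'}V_{f'}\,\mathcal D\,V_f^*\one_E\|+o(1).
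\end{equation}

\medskip\emph{Step 3: reduction to porous subsets of the line.}
Each point of $E_Q$ is within distance $L\sqrt h$ of a point $w\in\cT$ with $|w-z|\le C_{n,L}\sqrt h$. By Lemma \ref{lem:porous}(ii), $d(y_z(w),X_z^s)\le\sqrt h$ for small $h$. Arguing in the same way at $z'$, we get
\[
E\subset\R\times X,\quad X=\big(h^{-1/2}X_z^s\big)(CL),\qquad
E'\subset X'\times\R,\quad X'=\big(h^{-1/2}X_{z'}^u\big)(CL),
\]
where $C$ does not depend on $n$ or $L$. By Lemma \ref{lem:porous}(i) and Section \ref{ssec:porous}, the sets $X$ and $X'$ are $\nu/3$-porous on scales $\ell=4CL/\nu$ to $h^{-1/2}$.

Plancherel's formula in one of the two components of $\sigma$ gives, with $D_x=-i\partial_x$,
\begin{align*}
\|\one_{X'\times\R}V_{f'}u\|^2&=\int|f'(s')|^2\,\|\one_{X'+s'}(x)u\|^2\,ds',\\
\|\one_{\R\times X}V_fu\|^2&=\int|\cF_1f(s)|^2\,\|\one_{X+s}(D_x)u\|^2\,ds .
\end{align*}
Both right-hand sides are averages with respect to probability measures. We use the first identity, pass to the adjoint, and use the second one. This gives
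\begin{equation}\label{eq:average}
\|\one_{E'}V_{f'}\,\mathcal D\,V_f^*\one_E\|\le\sup_{s,s'}\|\one_{X+s}(D_x)\,\mathcal D^*\,\one_{X'+s'}(x)\|
=\sup_{s,s'}\big\|\one_{X+s}\,\cF_1\,\one_{(X'+s')/\mathcal J}\big\| .
\end{equation}

\medskip\emph{Step 4: conclusion.}
Put $\hbar=\ell^2/|\mathcal J|$, so that $\hbar\le CL^2e^{-\lambda n}$. Rescaling the two variables, we see that the last norm in \eqref{eq:average} equals
\[
\|\one_\Omega\cF_\hbar\one_{\Omega'}\|,\qquad\Omega=\frac{\ell}{|\mathcal J|}(X+s),\quad\Omega'=\frac\ell{\mathcal J}(X'+s').
\]
The sets $\Omega$ and $\Omega'$ are $\nu/3$-porous on scales $\hbar$ to $\ell h^{-1/2}/|\mathcal J|$, and the upper scale exceeds $1$ for small $h$. Since $L\ge2$ and $n\ge C_0\log L$, we can choose $C_0$, in terms of $F$ alone, so that $\hbar\le1$ and $C_{\nu/3}\hbar^\beta\le1/10$. Proposition \ref{prop:fup} then bounds \eqref{eq:average} by $1/10$. With \eqref{eq:linear}, this proves \eqref{eq:local} and Proposition \ref{prop:key}. \qed

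\end{document}
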